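# Scaling limits for preferential attachment beyond sublinear weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Sethuraman and Venkataramani proved a functional law of large numbers for the degree counts in preferential attachment graphs and urns when $w(k)/k\to0$. We prove it, with exponential error probabilities, whenever $w(k)/k$ has a limit in $[0,\infty]$. This includes regimes with no Malthusian parameter. For nondecreasing $w$, we give a necessary and sufficient condition for a nondegenerate law that holds from all initial configurations of size $o(n)$. We also extend the theorem of Rudas, Tóth and Valkó to graphs with cycles, for nondecreasing $w$. Finally, we show that arbitrarily small oscillations of $w(k)/k$ can destroy convergence. This disproves a conjecture of Iyer.

## 1. Introduction

### 1.1. The models

Fix $w:\{1,2,\dots\}\to(0,\infty)$. A *configuration* is a finite nonempty set of vertices with degrees $d_v\ge1$. After $i$ steps, let $Z_k(i)$ be the number of vertices of degree $k$, and put $S(i)=\sum_k w(k)Z_k(i)$. A *selection* picks $v$ with probability $w(d_v)/S(i)$.

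* **Graph model** ($0<p\le1$, $q=2-p$). With probability $p$, a new vertex is joined to one selected vertex. Otherwise two independently selected vertices are joined, a loop adding $2$ to the degree. The case $p=1$ is the tree model.
* **Urn model** ($0<p<1$, $q=1-p$). With probability $p$, a new vertex (urn) of degree $1$ is added. Otherwise the degree of one selected vertex increases by $1$.

Thus $q$ is the mean number of selections per step, and each step adds exactly $p+q$ to the total degree. Put $\rho=p/q$ and
$$
\pi_k(s)=\prod_{j=1}^k\frac{w(j)}{s+w(j)},\qquad F(s)=\rho\sum_{k\ge1}\pi_k(s),
$$
$$
\lambda=\inf\{s>0:F(s)\le1\}\in(0,\infty],\qquad a_k=p\big(\pi_{k-1}(\lambda)-\pi_k(\lambda)\big).
$$
Here $\pi_0=1$, and $a_k=p\mathbf 1_{k=1}$ if $\lambda=\infty$. The only possible root of $F(s)=1$ is $\lambda$. When it is a root, it is called the Malthusian parameter. The constant $s^*$ of [CSV] is $q\lambda$.

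An *array* is a sequence of these processes, coupled in any way, whose $n$th row starts from a deterministic configuration of total degree $D^n=O(n)$. It is *small* if $D^n=o(n)$. A single process gives a small array with identical rows. Write
$$X^n_k(t)=Z_k^n(\lfloor nt\rfloor)/n .$$

### 1.2. Previous results

* Choi, Sethuraman and Venkataramani [CSV] assume $w(k)/k\to0$. For every array whose initial values $X_k^n(0)$ converge, they prove that $X^n_k$ converges almost surely, in both models. For small arrays the limit is $a_kt$.
* Rudas, Tóth and Valkó [RTV] prove $Z_k(n)/n\to a_k$ for the tree model under the condition
$$1<F(s)<\infty\quad\text{for some }s>0.\tag{M}$$
Quantitative versions for trees, under Malthusian and further hypotheses, are in [BBC].
* Linear weights are treated in [CL, CHJ], with large deviations in [CS]. Superlinear powers are treated for urns in [CHJ] and for trees in [OS, A, SV]. A two-type tree with sublinear power weights was recently studied in [BHBC].
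* Iyer [I, Conjectures 1.1 and 1.2] conjectured a law of large numbers for general trees with fitnesses. For constant fitness, the conjectures say that $Z_k(n)/n\to a_k$ and $S(n)/n\to\lambda$ almost surely in the tree model, for **every** $w$. He proved the first under the analogue of (M), and for weights affine in the degree with random coefficients.

### 1.3. New results

**Theorem 1.** *In either model, suppose $w(k)/k\to\gamma\in[0,\infty]$.*

(a) *For every small array and every $k$, almost surely $X_k^n(t)\to\varphi_k(t):=a_kt$ locally uniformly.*

(b) *Let $\gamma<\infty$, $X^n_k(0)\to c_k$ for all $k$, and $D^n/n\to d$. (The last assumption is unnecessary if $\gamma=0$.) Then almost surely $X_k^n\to\varphi_k$ locally uniformly, for a deterministic $\varphi$ identified in Section 3. It satisfies $\varphi_k(t)/t\to a_k$ as $t\to\infty$ and, with $\varphi_0=0$,*
$$
\varphi_k'=p\mathbf 1_{k=1}+\frac{q\,[w(k-1)\varphi_{k-1}-w(k)\varphi_k]}{\sum_j w(j)\varphi_j+\gamma\big(d+(p+q)t-\sum_j j\varphi_j\big)}\quad\text{a.e.}
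$$

(c) *In both cases, for all $k,R,\varepsilon$ there is $\eta>0$ such that, for large $n$,*
$$\mathbb P\Big(\sup_{t\le R}|X_k^n(t)-\varphi_k(t)|>\varepsilon\Big)\le e^{-\eta n}.$$

The main theorem of [CSV] is the case $\gamma=0$ of (a) and (b). Theorem 1 also goes beyond (M), even for trees. For a single process, (a) and $\sum_k ka_k=p+qF(\lambda)$ give
$$
\lim_{L\to\infty}\lim_{n\to\infty}\frac1n\sum_{k>L}kZ_k(n)=q\,(1-F(\lambda)),\qquad F(\infty):=0 .
$$
For example, take $w(k)=k\log k/(2+\log k)$ for $k\ge2$. Then $\pi_k(1)\asymp 1/(k\log^2k)$, so for small $w(1)$ we have $\lambda=1$ and $F(\lambda)<1$. The limit is nondegenerate, but a positive fraction of the total degree escapes to vertices of unbounded degree. Theorem 1 also covers $w(k)=k\log(k+1)$, for which $F\equiv\infty$ although $\sum 1/w(k)=\infty$.

To state the exact criterion, let $Y$ be the pure birth process that jumps from $k$ to $k+1$ at rate $w(k)$. Write $\mathbb E_k$ for expectation when $Y(0)=k$. Let $J_k$ be the time of the $k$th jump when $Y(0)=1$. Define measures on $[0,\infty)$ by
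$$
\mu=\rho\sum_{k\ge1}\operatorname{Law}(J_k),\qquad U=\sum_{j\ge0}\mu^{*j}.
$$
Then $\int e^{-sx}\mu(dx)=F(s)$.

Suppose $w$ is nondecreasing and $w(k)\le Wk$. Extend it by $w(z)=w(\lfloor z\rfloor)$ for $z\ge1$ and $w(z)=w(1)z$ for $0<z<1$. Put
$$\tau(z)=\int_1^z\frac{dy}{w(y)},\qquad f=\tau^{-1}:\mathbb R\to(0,\infty).$$
Thus $f'=w(f)$ a.e., and $\log f$ is increasing and $W$-Lipschitz. A *profile* of $w$ is a locally uniform limit
$$
g(x)=\lim_{j\to\infty}\frac{f(y_j-x)}{f(y_j)},\qquad x\ge0,
$$
along some sequence $y_j\to\infty$.

**Theorem 2.** *In either model, let $w$ be nondecreasing. The following are equivalent.*

1. *$\lambda<\infty$, and for every small array and every $k$, almost surely $X_k^n(t)\to a_kt$ locally uniformly.*
2. *There is a constant $\ell<p$ such that $X_1^n(1)\to\ell$ in probability for every small array.*
3. *$w(k)=O(k)$, and every profile $g$ satisfies $\int g\,dU=\infty$ or $g(x)\equiv e^{-\lambda x}$.*

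For instance, if $w(k)/k$ is also slowly varying, the criterion is simply $\limsup w(k)/k\le\lambda<\infty$. See Section 5.3.

For a fixed initial configuration, (M) suffices without a further growth assumption.

**Theorem 3.** *In either model, let $w$ be nondecreasing and satisfy* (M). *From any fixed initial configuration, $Z_k(n)/n\to a_k$ almost surely for every $k$.*

The new case of Theorem 3 is the graph model with $p<1$, where the branching process embedding of [RTV] does not apply.

**Theorem 4.** *Fix either model, any admissible $p$, and $0<a<b<\infty$. There is a nondecreasing $w$, with $ak\le w(k)\le bk$ for all $k\ge2$, such that from any fixed initial configuration, almost surely neither $Z_1(n)/n$ nor $S(n)/n$ converges.*

Taking $p=1$ and one initial vertex of degree $1$ disproves both conjectures of [I]. Moreover, Theorems 1 and 4 show that, for a nonempty interval $I\subset[0,\infty]$, the hypothesis "all limit points of $w(k)/k$ lie in $I$" guarantees a law of large numbers if and only if $I$ is a single point. We do not classify all weights for which convergence holds from a fixed initial configuration.

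**Method.** The fluid limit and its time change come from [CSV], and the use of $Y$ follows [RTV]. We allow degree to escape to infinity and treat the escaped mass as a source term in a renewal equation on the whole line. In place of the spectral theory of [CSV], we use the following case of a theorem of Lau and Rao [LR].

**Lau–Rao theorem.** *Let $\mu$ be a locally finite, absolutely continuous measure with support $[0,\infty)$. Let $h\ge0$ be locally integrable on $(-\infty,x_0]$, and suppose $h(x)=\int h(x-y)\mu(dy)$ for almost every $x\le x_0$. Then either $h=0$ a.e., or $h(x)=Ce^{sx}$ a.e. with $C>0$ and $\int e^{-sy}\mu(dy)=1$.*

## 2. Fluid limits for arbitrary weights

### 2.1. Compactness

Fix an array. For $k\ge1$, let $M_k^n$ be the martingale part of $Z_k^n$. Let $M_0^n$ be the martingale part of the number of vertices. Their increments are bounded, so Azuma's inequality gives
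$$
\mathbb P\Big(\max_{i\le Rn}|M_k^n(i)|>\varepsilon n\Big)\le2e^{-\eta n},\qquad \eta=\eta(\varepsilon,R)>0. \tag{1}
$$
Consider a sequence of realised trajectories, one for each $n$ in an infinite set. Call it *typical* if $\max_{i\le Rn}|M_k^n(i)|=o(n)$ for all $k,R$. By (1), the array is almost surely typical. Put
$$\theta^n(t)=qn/S^n(\lfloor nt\rfloor).$$

**Lemma 1.** *Every typical sequence has a subsequence along which $D^n/n\to d$, each $X_k^n$ converges locally uniformly to a Lipschitz function $\varphi_k$, and $\theta^n\to\theta$ weak-star in $L^\infty[\delta,R]$ for all $0<\delta<R$. Put*
$$c_k=\varphi_k(0),\qquad c=\sum_kc_k,\qquad G(t)=d+(p+q)t-\sum_kk\varphi_k(t).$$
*Then $\sum_k\varphi_k(t)=c+pt$ and*
$$
G(t)=\lim_{L\to\infty}\lim_n\sum_{k>L}kX_k^n(t)\ge0. \tag{2}
$$
*The function $G$ is Lipschitz and, almost everywhere,*
$$
\varphi_k'=p\mathbf 1_{k=1}+\theta\,[w(k-1)\varphi_{k-1}-w(k)\varphi_k], \tag{3}
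$$
$$
G'=q-\theta\sum_kw(k)\varphi_k\ge0. \tag{4}
$$
*Moreover, almost everywhere:*

(i) *if $w(k)/k\to\gamma<\infty$, then $G'=\gamma\theta G$;*

(ii) *if $w(k)/k\to\infty$, then $\theta G=0$;*

(iii) *if $w(k)\le Wk$ for all $k$, then $G'\le W\theta G$ and $\theta(t)\ge q/[W(d+(p+q)t)]$.*

We call any such subsequential limit a *fluid limit*.

*Proof.* The increments of $Z_k^n$ are bounded by $2$ in absolute value, so Arzelà–Ascoli gives Lipschitz limits. Up to step $Rn$ the total degree is $O(n)$, so $\sum_{k>L}X_k^n=O(1/L)$. Together with $M_0^n=o(n)$, this gives $\sum\varphi_k=c+pt$. The formula for the total degree gives (2).

Between steps $\lfloor\delta n\rfloor$ and $Rn$ there are at least $p\delta n/2$ vertices, for large $n$. By the bound on total degree, at least half of them have degree at most a constant. Hence, on this range,
$$S^n\ge\kappa n\tag{5}$$
for a deterministic $\kappa=\kappa(\delta,R)>0$. This gives weak-star compactness of $\theta^n$.

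A selection of $v$ contributes $\mathbf 1_{d_v=k-1}-\mathbf 1_{d_v=k}$ to the change in $Z_k$. These contributions add correctly unless one vertex of degree $k-2$, $k-1$ or $k$ is selected twice in a step. That event has probability at most $\sum_{j\le k}w(j)^2Z_j/S^2\le C_k/S$. The drift of $Z_k$ is therefore
$$
p\mathbf 1_{k=1}+\frac qS\,[w(k-1)Z_{k-1}-w(k)Z_k]+O_k(1/S),
$$
with the first term in brackets absent for $k=1$. Summing and using (5) proves (3).

By (3), the function
$$\sum_k(k\wedge L)\varphi_k=L(c+pt)-\sum_{k<L}(L-k)\varphi_k$$
has derivative $p+\theta\sum_{k<L}w(k)\varphi_k$. Integrating and letting $L\to\infty$ gives the equality in (4).

Finally,
$$q-\theta^n\sum_{k\le L}w(k)X_k^n=\theta^n\sum_{k>L}w(k)X_k^n.$$
The right side lies between $\inf_{k>L}w(k)/k$ and $\sup_{k>L}w(k)/k$ times $\theta^n\sum_{k>L}kX^n_k$. The last sum converges locally uniformly. Take weak limits, then let $L\to\infty$. This gives $0\le G'\le q$, (i), (ii), and the first part of (iii). The second part holds because $S$ is at most $W$ times the total degree. ∎

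### 2.2. The renewal equation

Let $P_{jk}(x)$ be the transition probabilities of $Y$, with $Y=\infty$ after explosion. Put $m(x)=\mathbb E_1Y(x)-1$, so that $\mu[0,x]=\rho\,m(x)$.

For a fluid limit with $c=0$, define
$$
u(t)=\int_1^t\theta(r)\,dr,\qquad B(x)=\operatorname{Leb}\{t>0:u(t)\le x\}\in[0,\infty].
$$

**Lemma 2.** *If $c=0$, then for all $t>0$,*
$$
\varphi_k(t)=p\int_0^tP_{1k}(u(t)-u(r))\,dr, \tag{6}
$$
$$
t=(\mu*B)(u(t))+\frac{G(t)-d}{q}. \tag{7}
$$
*Whenever $B(x)<\infty$,*
$$
B(x)=(\mu*B)(x)+\frac{G(B(x))-d}{q}. \tag{8}
$$

*Proof.* Solve the triangular system (3) on $[t_0,t]$ by variation of constants. The initial values contribute at most $\sum_j\varphi_j(t_0)=pt_0$. Letting $t_0\downarrow0$ gives (6).

Since $\sum_k\varphi_k(t)=pt$, we have $\sum_kP_{1k}(u(t)-u(r))=1$ for almost every $r<t$. Therefore
$$
\sum_kk\varphi_k(t)=pt+q\int_0^t\mu[0,u(t)-u(r)]\,dr=pt+q\,(\mu*B)(u(t)),
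$$
by Tonelli's theorem and $\mu\{0\}=0$. This is (7).

If $0<B(x)<\infty$, then $u(B(x))=x$, and (8) follows. If $B(x)=0$, both sides of (8) vanish. ∎

**Lemma 3.** *Consider a fluid limit with $c=0$.*

(a) *If $G(t_0)=d$ for some $t_0>0$, then $\lambda<\infty$ and $F(\lambda)=1$.*

(b) *If $G\equiv d$, then $\varphi_k(t)=a_kt$.*

(c) *Suppose $d=0$, $w(k)=O(k)$, and $G(t)=G(1)e^{su(t)}$ for all $t>0$, where $0\le s\le\lambda$. Then $\varphi_k(t)=a_kt$.*

*Proof.* (a) As $G$ is nondecreasing, $G=d$ on $[0,t_0]$. On $(-\infty,u(t_0))$ we have $B\le t_0$ and, by (8), $B=\mu*B$.

We first check that $\mu$ is locally finite. By (7), $(\mu*B)(u(t_0))=t_0\in(0,\infty)$. So for some $y>0$ we have $B(u(t_0)-y)>0$ and $\mu[0,y]<\infty$. In particular $\mu[0,\varepsilon]<1$ for small $\varepsilon$. If $x_1=\inf\{x:B(x)>0\}$ were finite, then for small $\varepsilon>0$,
$$0<B(x_1+\varepsilon)\le\mu[0,\varepsilon]\,B(x_1+\varepsilon)<\infty,$$
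which is impossible. So $B>0$ everywhere, and finiteness of $(\mu*B)(u(t_0))$ makes $\mu$ locally finite.

The Lau–Rao theorem now gives $F(\lambda)=1$ and $B(x)=Ce^{\lambda x}$ for almost every $x<u(t_0)$.

(b) The constant $C$ just found does not depend on $t_0$. By (7), $t_0=Ce^{\lambda u(t_0)}$ for every $t_0>0$. Since $u(1)=0$, we get $u(t)=\lambda^{-1}\log t$. Then (6) gives
$$
\varphi_k(t)=pt\int_0^\infty\lambda e^{-\lambda x}P_{1k}(x)\,dx=a_kt. \tag{9}
$$

(c) By (b), we may assume $\kappa:=G(1)/q>0$. By Lemma 1(iii), $u$ is a homeomorphism from $(0,\infty)$ onto $\mathbb R$, with inverse $B$. Equation (8) reads
$$B(x)=(\mu*B)(x)+\kappa e^{sx},\qquad x\in\mathbb R.$$
Iterating gives $B(x)\ge\kappa e^{sx}\sum_{j\ge0}F(s)^j$. Hence $F(s)<1$. It follows that $s=\lambda$ and that $F=1$ has no root.

The function $B(x)-\kappa e^{\lambda x}/(1-F(\lambda))$ is a nonnegative solution of $h=\mu*h$. It vanishes by the Lau–Rao theorem. Again $u(t)=\lambda^{-1}\log t$, and (9) applies. ∎

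## 3. Proof of Theorem 1

Since $\pi_{k-1}(s)/\pi_k(s)=1+s/w(k)$, Raabe's test gives $F(s)=\infty$ for $s<\gamma$ and $F(s)<\infty$ for $s>\gamma$. Thus $\gamma\le\lambda$, and $\lambda<\infty$ exactly when $\gamma<\infty$.

**Part (a).** It suffices to identify every fluid limit. Here $c=d=0$.

If $\gamma<\infty$, Lemma 1(i) gives $G=G(1)e^{\gamma u}$, and Lemma 3(c) applies.

If $\gamma=\infty$, Lemma 3(a) shows that $G(t)>0$ for all $t>0$. Lemma 1(ii) then gives $\theta=0$. By (3), $\varphi_k(t)=pt\mathbf 1_{k=1}=a_kt$.

For part (b) we need two lemmas, which are also used in Section 5. Write $\Delta=G(0)=d-\sum_kkc_k$.

**Lemma 4.** *Suppose $w(k)=O(k)$. Consider a fluid limit for which either*

* *$w(k)/k\to\gamma$ and $c+\gamma\Delta>0$, or*
* *$c>0$ and $\Delta=0$.*

*Define $A=0$ on $(-\infty,0)$ and*
$$
A(x)=\frac1q\Big[\sum_jc_j\big(\mathbb E_jY(x)-j\big)+\Delta(e^{\gamma x}-1)\Big],\qquad x\ge0,
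$$
*omitting the last term when $\Delta=0$. Then $B=U*A$ restricts to a homeomorphism of $[0,\infty)$, and*
$$
\varphi_k(B(x))=\sum_jc_jP_{jk}(x)+p\int_0^xP_{1k}(x-y)\,dB(y). \tag{10}
$$

*Proof.* In the first case $\theta\,(\sum w(k)\varphi_k+\gamma G)=q$. In the second, $\theta\sum w(k)\varphi_k\le q$. In each case the factor multiplying $\theta$ is bounded below near $0$, so $\theta$ is bounded near $0$.

By Lemma 1(iii), $t\mapsto\int_0^t\theta$ is a homeomorphism of $[0,\infty)$. Let $B$ be its inverse, extended by $0$ to the left. Variation of constants gives (10).

In the first case $G(B(x))=\Delta e^{\gamma x}$. In the second, $G\equiv0$ by Lemma 1(iii) and Gronwall's inequality. Multiplying (10) by $k$ and summing gives
$$
d+(p+q)B(x)-G(B(x))=\sum_jc_j\mathbb E_jY(x)+pB(x)+q(\mu*B)(x).
$$
All terms are finite, because $\mathbb E_jY(x)\le je^{Wx}$ when $w(k)\le Wk$. Thus $B=\mu*B+A$. Since $F(s)<1$ for large $s$, the measure $U$ is locally finite, and iteration gives $B=U*A$. ∎

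**Lemma 5.** *Suppose $X_k^n(1)\to\ell$ in probability for every small array. For each $j$, let $\varphi^{(j)}$ be the deterministic almost sure limit of an array with $\limsup_n D^n/n\le C$, where $C$ does not depend on $j$. If $t_j\to\infty$, then $\varphi_k^{(j)}(t_j)/t_j\to\ell$.*

*Proof.* From the $j$th array choose a row $n_j$ with initial total degree at most $(C+1)n_j$ and with
$$\mathbb P\big(|X_k^{n_j}(t_j)-\varphi_k^{(j)}(t_j)|\le1\big)\ge1/2 .$$
Do this so that $N_j=\lfloor n_jt_j\rfloor$ is strictly increasing. Use the chosen process as row $N_j$ of a new array, and start all other rows from one fixed configuration. The new array is small, and the claim follows. ∎

**Part (b).** If $c+\gamma\Delta>0$, Lemma 4 determines every fluid limit from the initial data.

Otherwise $c=0$, and either $d=0$ or $\gamma=0$. If $d=0$, part (a) applies. If $\gamma=0$, then $G\equiv d$ and Lemma 3(b) applies. In both cases $\varphi_k(t)=a_kt$.

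When $\gamma=0$, none of these formulas depends on $d$, so $D^n/n$ need not converge. The differential equation follows from (3), (4) and Lemma 1(i). Lemma 5 and part (a) give $\varphi_k(t)/t\to a_k$.

**Part (c).** We have shown that *every* typical sequence converges to $\varphi$. Let $\Omega_j^n$ be the event that $|M_l^n(i)|\le n/j$ for all $l\le j$ and $i\le jn$. For some $j$ and all large $n$, every trajectory in $\Omega_j^n$ satisfies $\sup_{t\le R}|X_k^n-\varphi_k|\le\varepsilon$. Otherwise a diagonal choice would give a typical sequence not converging to $\varphi$. Now apply (1). ∎

## 4. A continuous-time construction

From now on $w$ is nondecreasing, and $w(0):=w(1)$. We adapt the exponential embedding of Athreya–Karlin and Rubin [AK, D] by delaying degree updates until a step is complete.

Give each initial vertex, and the $i$th new vertex for each $i$, a unit-rate Poisson process $\Pi_v$. These processes and the step types are all independent. During a step the degrees are frozen, and each existing vertex $v$ runs through $\Pi_v$ at speed $w(d_v)$. Each point reached is a selection of $v$. The step ends as soon as its required number of selections ($0$, $1$ or $2$) has been made. The degrees are then updated and any new vertex is added.

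By memorylessness this is the original chain. Any array can be equipped with this structure by enlarging the probability space.

Let $T(i)$ be the time at which step $i$ ends. Then $T(i+1)-T(i)=\Gamma_{i+1}/S(i)$, where the $\Gamma_{i+1}$ are identically distributed, independent of the past, and have mean $q$ and all moments finite. By Burkholder's inequality, the martingale
$$\sum_i\frac{\Gamma_{i+1}-q}{\max(S^n(i),\kappa n)}$$
has fourth moment $O(n^{-2})$ after $\lfloor Rn\rfloor$ steps. Doob's inequality, Borel–Cantelli and (5) give, almost surely,
$$
T^n(\lfloor nt\rfloor)-T^n(n)-\int_1^t\theta^n\longrightarrow0\quad\text{locally uniformly on }(0,\infty). \tag{11}
$$

Let $\sigma_v$ be the birth time of $v$, with $\sigma_v=0$ for initial vertices. Let $r_v(x)$ be the starting degree of $v$ plus its number of selections up to time $x$. Then $r_v-1\le d_v\le r_v$.

Let $\chi_{v,k}$ be the gap of $\Pi_v$ traversed while $r_v=k$. By monotonicity of $w$, the time taken to traverse it lies in
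$$
\big[\chi_{v,k}/w(k),\ \chi_{v,k}/w(k-1)\big]. \tag{12}
$$
Let $Y_v$ be the birth process with the same starting degree and holding times $\chi_{v,k}/w(k)$. The $Y_v$ are independent, each $Y_v$ is independent of $\sigma_v$, and
$$
d_v(\sigma_v+x)\le r_v(\sigma_v+x)\le Y_v(x). \tag{13}
$$

## 5. Proof of Theorem 2

Statement 1 implies statement 2, because $a_1=p\lambda/(\lambda+w(1))<p$.

### 5.1. Statement 3 implies statement 1

Let $w(k)\le Wk$, so that $\lambda<\infty$. Fix a small array. In every fluid limit, $u:(0,\infty)\to\mathbb R$ is a homeomorphism with inverse $B$. The next lemma traces the escaped degree backwards in time.

**Lemma 6.** *Almost surely, every fluid limit has the following property. For each $t>0$ there is a finite measure $\nu_t$ on the set of profiles such that*
$$
G\big(B(u(t)-x)\big)=\int g(x)\,\nu_t(dg)\qquad\text{for all }x\ge0. \tag{14}
$$

*Proof.* For rational $\varepsilon\in(0,1/4)$, put
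$$\Lambda_v=1+\sup_{z\ge0}\big(|\Pi_v(z)-z|-\varepsilon z\big).$$
Within a row these variables are i.i.d. and have exponential tails. For large $n$, the vertices present at step $Rn$ are among the first $(R+1)n$ labels, listing initial vertices first. A fourth-moment bound and Borel–Cantelli therefore give, almost surely, for all such $\varepsilon$ and all integers $R$,
$$
\lim_{L\to\infty}\limsup_n\frac1n\sum_{v\text{ present at step }Rn}\Lambda_v\mathbf 1_{\Lambda_v>L}=0. \tag{15}
$$
Work on the event where (11) and (15) hold, along a subsequence defining a fluid limit.

Let $y_v$ be the starting degree of $v$ plus the integral of $w(d_v)$ since its birth. Then
$$
y_v'=w(d_v),\qquad |d_v-y_v|\le\varepsilon y_v+\Lambda_v. \tag{16}
$$
Fix $t$ and $x$, and put $t^-=B(u(t)-x)$. Superscripts $-$ and $+$ denote values after steps $\lfloor nt^-\rfloor$ and $\lfloor nt\rfloor$, with $d_v^-=0$ for unborn vertices. By (11), the time $x_n$ between these steps tends to $x$.

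Call $v$ *good* if it is present at the earlier step and $\varepsilon y_v^-\ge\Lambda_v$. For a good vertex,
$$(1-2\varepsilon)y_v\le d_v\le(1+2\varepsilon)y_v$$
throughout the interval. By monotonicity of $w$, the derivative of $\tau((1+2\varepsilon)y_v)$ is at most $1+2\varepsilon$, and that of $\tau((1-2\varepsilon)y_v)$ is at least $1-2\varepsilon$. Hence
$$
\frac{f\big(\tau(d_v^+)-(1+2\varepsilon)x_n\big)}{1+2\varepsilon}\le y_v^-\le\frac{f\big(\tau(d_v^+)-(1-2\varepsilon)x_n\big)}{1-2\varepsilon}.
$$
Put $g_k(x)=f(\tau(k)-x)/k$. Since $\log f$ is Lipschitz, uniformly over good vertices,
$$
d_v^-=d_v^+\,g_{d_v^+}(x)\,e^{O(\varepsilon)+o(1)}. \tag{17}
$$

Every other vertex present at the later step has $y_v\le\Lambda_v/\varepsilon$, either at the earlier step or at its subsequent birth. By (16), $(y_v+\Lambda_v)'\le2W(y_v+\Lambda_v)$. Thus $d_v^+\le C\Lambda_v$ for large $n$, with $C=C(\varepsilon,x,W)$. By (15), these vertices contribute nothing to $n^{-1}\sum_{d_v^+>L}d_v^+$ when $n\to\infty$ and then $L\to\infty$.

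For any $K$, the bound on total degree gives
$$
\sum_{d_v^->L}d_v^-\le\sum_{d_v^+>L}d_v^-\le\sum_{d_v^->K}d_v^-+O(Kn/L).
$$
Divide by $n$, and let $n$, $L$ and $K$ tend to infinity in that order. By (2), the middle term tends to $G(t^-)$. Using (17) and then letting $\varepsilon\downarrow0$, we obtain
$$
\lim_{L\to\infty}\limsup_n\Big|\sum_{k>L}kX_k^n(t)\,g_k(x)-G(t^-)\Big|=0. \tag{18}
$$

The functions $g_k$ lie in a compact subset of $C[0,\infty)$. Pass to a further subsequence, depending on $t$ but not on $x$, along which $\sum_{k>L}kX_k^n(t)\delta_{g_k}$ converges weakly for every $L$. The limits decrease in $L$ to a finite measure $\nu_t$. This measure is carried by $\bigcap_L\overline{\{g_k:k>L\}}$, which consists of profiles. Now (18) gives (14). ∎

Iterating (8) and using (14), we get
$$
t\ge\frac1q\int G\big(B(u(t)-x)\big)\,U(dx)=\frac1q\int\Big(\int g\,dU\Big)\nu_t(dg).
$$
By statement 3, $\nu_t$ is carried by the single function $e^{-\lambda x}$. So $G(B(u(t)-x))=G(t)e^{-\lambda x}$ for all $t>0$ and $x\ge0$. Equivalently, $G=G(1)e^{\lambda u}$. Lemma 3(c) now gives statement 1.

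### 5.2. Statement 2 implies statement 3

**Step 1: $w(k)=O(k)$.** Suppose $w(k_j)/k_j\to\infty$, and put $n_j=\lfloor\sqrt{k_jw(k_j)}\rfloor$. We may assume that $n_j$ is strictly increasing. Start row $n_j$ from the degrees of a star with $k_j$ leaves, and all other rows from a fixed configuration. This array is small.

In row $n_j$ we always have $S\ge w(k_j)$. The expected number of selections of degree-one vertices in the first $n_j$ steps is therefore at most
$$2n_j\,w(1)(k_j+n_j)/w(k_j)=o(n_j).$$
So $X_1^{n_j}(1)\to p$ in probability, contradicting $\ell<p$.

Now let $g(x)=\lim_j f(y_j-x)/f(y_j)$ be a profile with $\int g\,dU<\infty$. We must show $g(x)=e^{-\lambda x}$. Since $g$ is nonincreasing and $U$ has infinite mass, $g(x)\to0$. In particular $w(k)\to\infty$, since a bounded $w$ has only the profile $1$.

**Step 2: growth from a large degree.** For fixed $z\ge0$,
$$
\mathbb E_kY(z)/f(\tau(k)+z)\to1\qquad(k\to\infty). \tag{19}
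$$
Indeed, the passage time from $k$ to $l$ has mean $\tau(l)-\tau(k)$ and variance at most $(\tau(l)-\tau(k))/w(k)$. Chebyshev's inequality gives $\tau(Y(z))-\tau(k)\to z$ in probability. As $\log f$ is Lipschitz, $Y(z)/f(\tau(k)+z)\to1$ in probability. Comparison with a Yule process gives $\mathbb E_kY(z)^2\le k(k+1)e^{2Wz}$, and hence uniform integrability.

**Step 3: $g$ is exponential.** Fix $R>0$ and put $k_j=\lfloor f(y_j-R)\rfloor$. Then $\tau(k_j)-(y_j-R)\to0$. By (19),
$$\mathbb E_{k_j}Y(z)/k_j\to g(R-z)/g(R)\quad\text{boundedly on }[0,R].$$

For each $j$, take an array with $D^n\sim n$ in which all initial degrees equal $k_j$. In the graph model, use disjoint cliques. Here $c_{k_j}=1/k_j$ and $\Delta=0$, so Lemma 4 gives a deterministic limit $\varphi^{(j)}$, with time change $B_j$. By dominated convergence, for $x\ge0$,
$$
q\,g(R)B_j(R-x)\longrightarrow\beta_R(x):=\int\big(g(x+y)-g(R)\big)_+\,U(dy).
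$$
As $R\to\infty$, the function $\beta_R$ increases to the positive bounded function
$$\beta(x)=\int g(x+y)\,U(dy).$$

Put $\omega=w(1)$. For $k_j\ge2$, equation (10) and integration by parts give
$$
\varphi_1^{(j)}(B_j(z))=p\Big[B_j(z)-\omega\int_0^\infty e^{-\omega y}B_j(z-y)\,dy\Big].
$$
Fix $x$ and put $z=R-x$. Let $R\to\infty$ through the integers, with $j=j(R)$ sufficiently large. Since $g(R)\to0$, we have $B_j(R-x)\to\infty$. Dividing by $B_j(R-x)$ and applying Lemma 5 yields
$$
\Big(1-\frac\ell p\Big)\beta(x)=\omega e^{\omega x}\int_x^\infty e^{-\omega y}\beta(y)\,dy,\qquad x\ge0 .
$$
So $\beta$ is continuously differentiable. Differentiating gives
$$\beta(x)=\beta(0)e^{-sx},\qquad s=\frac{\omega\ell}{p-\ell}.$$
Since $U=\delta_0+\mu*U$,
$$
g(x)=\beta(x)-\int\beta(x+y)\mu(dy)=\beta(0)\,(1-F(s))\,e^{-sx}.
$$
As $g(0)=1$, we conclude that $g(x)=e^{-sx}$ and $F(s)<1$. Thus $s\ge\lambda$ and $\ell>0$.

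**Step 4: $s\le\lambda$.** Apply Lemma 4 with $c_1=d=1$, so that $B=U*m/q$. For every $s'>\lambda$,
$$\int_0^\infty e^{-s'x}B(x)\,dx=\frac{F(s')}{ps'(1-F(s'))}<\infty .$$
Since $B$ is increasing, $B(x)=O(e^{s'x})$.

On the other hand, Lemma 5 gives $\varphi_1(t)\sim\ell t$, and (3) gives $\omega\theta=(p-\varphi_1')/\varphi_1$. Integrating,
$$B^{-1}(t)=\int_0^t\theta\sim\frac{p/\ell-1}{\omega}\log t=\frac{\log t}{s}.$$
Hence $s\le s'$ for every $s'>\lambda$, and so $s=\lambda$. ∎

### 5.3. Two explicit forms of the criterion

Let $w$ be nondecreasing and $O(k)$.

*Slowly varying $w(k)/k$.* Here $(\log f)'=w(f)/f$. By the uniform convergence theorem for slowly varying functions, the profiles are exactly the functions $e^{-sx}$, where $s$ is a limit point of $w(k)/k$. Since $\int e^{-sx}U(dx)=\sum_jF(s)^j$, statement 3 is equivalent to $\limsup w(k)/k\le\lambda$.

*Weights satisfying* (M). Here $e^{-\lambda x}\mu(dx)$ is a probability measure with finite mean, and the renewal theorem gives $U[0,x]\asymp e^{\lambda x}$. Profiles are nonincreasing, so statement 3 says that $\int_0^\infty g(x)e^{\lambda x}dx=\infty$ for every profile. By compactness of the set of profiles, this is equivalent to
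$$
\lim_{R\to\infty}\liminf_{y\to\infty}\int_0^Re^{\lambda x}\frac{f(y-x)}{f(y)}\,dx=\infty .
$$

## 6. Proof of Theorem 3

By Lemma 3(b), it suffices to show that almost surely $G\equiv0$ in every fluid limit. We treat old and young vertices separately, in the spirit of Nerman [N]. Take $s$ as in (M), and choose $s<s_1<s_2<\lambda$.

Since $F(s_2)^j\to\infty$, the quantity $e^{-s_1x}\mu^{*j}[0,x]$ is unbounded in $(j,x)$. So there are $j$, $x_0\ge0$ and an integer $R\ge2$ with
$$e^{s_1(x_0+1)}\le R\le\mu^{*j}[0,x_0].$$
Every fluid limit satisfies $B\ge\mu*B$ by (8), and $B(0)\ge1$. Hence $B(x_0)\ge R$, which means $u(R)\le x_0$. By (11), almost surely, for all large $n$,
$$T(Rn)-T(n)\le x_0+1\le s_1^{-1}\log R.$$
Iterating gives a random $C<\infty$ such that
$$
e^{s(T(n)-T(i))}\le C(n/i)^\alpha\quad(1\le i\le n),\qquad \alpha=s/s_1<1. \tag{20}
$$

For the $i$th new vertex, put $\xi_i=\sup_xe^{-sx}Y_i(x)$. These variables are i.i.d., and
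$$\mathbb E\xi_i\le1+\sum_k\mathbb Ee^{-sJ_k}=1+F(s)/\rho<\infty .$$
The corresponding suprema for the initial vertices are finite for the same reason. By (13) and (20), the initial vertices have total degree $O(n^\alpha)$ at step $n$.

The $i$th new vertex is born no earlier than $T(i)$. Its degree at step $n$ is therefore at most $C\xi_i(n/i)^\alpha$. For $0<\varepsilon<1$, it follows that
$$
\frac1n\sum_{k>L}kZ_k(n)\le o(1)+\frac Cn\sum_{i\le\varepsilon n}\xi_i\Big(\frac ni\Big)^\alpha+\frac{C\varepsilon^{-\alpha}}n\sum_{i\le n}\xi_i\mathbf 1_{\{C\varepsilon^{-\alpha}\xi_i>L\}}.
$$
By the strong law and summation by parts, the middle term is $O(\varepsilon^{1-\alpha})$. By the strong law at all integer thresholds, the last term vanishes when $n\to\infty$ and then $L\to\infty$. Letting $\varepsilon\downarrow0$ and using (2) gives $G\equiv0$. ∎

## 7. Proof of Theorem 4

Fix $s\in(a,b)$. We arrange that, at infinitely many times $x$, the process has size $O(e^{sx})$ and then grows at rate at least $b$ over a long interval. Convergence would force a single growth rate.

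### 7.1. The weight function

We construct a convex increasing function $\psi$ on $[0,\infty)$ with $\psi(0)=2$. Put
$$h(x)=e^{-sx}\psi(x),\qquad \eta_j=2^{-j}e^{-(b-s)j}.$$
The construction runs through cycles $j=1,2,\dots$, each with three phases.

* **Slow:** $\psi'=a\psi$, for a duration chosen below, and at least until $h\le\eta_j$.
* **Fast:** $\psi'=b\psi$, until the time $x_j$ at which $h(x_j)=2^{-j}$.
* **Linear:** $\psi'$ stays constant until $\psi'=a\psi$. This takes time $1/a-1/b$.

The $j$th fast phase contains $[x_j-j,x_j]$, and $h(x_j-j)=\eta_j$. Let $h_j$ be the version of $h$ obtained by continuing the $j$th slow phase forever.

The first slow phase contributes at most $2/(s-a)$ to $\int h$. The $j$th fast and linear phases, together with the following slow phase, contribute $O(2^{-j})$. So, whatever durations are chosen,
$$\int h\le M,\qquad\int h_j\le M,$$
for a constant $M=M(a,b,s)$. Put $\delta=1/(2M)$ and
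$$H=\sum_{i\ge1}\delta^ih^{*i},\qquad H_j=\sum_{i\ge1}\delta^ih_j^{*i}.$$
The function $h_j$ is bounded, integrable and tends to $0$. By dominated convergence, $H_j(x)\to0$ as $x\to\infty$. Since $H_j$ depends only on the earlier cycles, we can choose the $j$th slow phase so long that $H_j\le\eta_j$ from its end onwards. This completes the construction of $\psi$.

On $[0,x_j-j]$ we have $0\le h-h_j\le\eta_j$, and hence $h^{*i}-h_j^{*i}\le i\eta_jM^{i-1}$. Therefore
$$
H(x_j-j)\le(1+4\delta)\,h(x_j-j). \tag{21}
$$

Define $w(k)=\psi'_+(\psi^{-1}(k))$ for $k\ge2$, where $\psi'_+$ is the right derivative. Put $w(1)=\varepsilon\le2a$, with $\varepsilon>0$ chosen below. Then $w$ is nondecreasing and $ak\le w(k)\le bk$ for $k\ge2$. Comparing a monotone sum with an integral,
$$
\sum_{i=2}^{k-1}\frac1{w(i)}=\psi^{-1}(k)+O(1),\qquad\text{and also}\qquad \sum_{i\ge2}\frac1{w(i)^2}<\infty. \tag{22}
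$$

Let $N(x)$ be the number of steps completed by time $x$ in the construction of Section 4. It is finite, because $S(i)=O(i)$ forces $T(i)\to\infty$.

### 7.2. A lower bound on $N$

Fix an initial vertex $v$. By (12), the time at which $r_v$ reaches $l$ is at most $\sum_{k<l}\chi_{v,k}/w(k-1)$. By (22) and almost sure convergence of the centred series, this sum is $\psi^{-1}(l)+O(1)$.

Now $\log\psi$ is Lipschitz and $r_v(x)\le 2N(x)+O(1)$. Hence, almost surely,
$$
\liminf_{x\to\infty}N(x)/\psi(x)>0. \tag{23}
$$

### 7.3. An upper bound on $\mathbb EN$

For $l\ge2$ put $\Phi(l)=\prod_{i=2}^{l-1}(1+b/w(i))$. By (22), $\Phi(l)\asymp e^{b\psi^{-1}(l)}$. If $Y(0)\ge2$, then $e^{-bx}\Phi(Y(x))$ is a nonnegative local martingale, and hence a supermartingale. Also, since $\log\psi$ is increasing and $b$-Lipschitz,
$$l\le\psi(x)\big(1+e^{b(\psi^{-1}(l)-x)}\big).$$
It follows that $\mathbb E_kY(x)\le C_k\psi(x)$ for $k\ge2$, with $C_k$ independent of $\varepsilon$. The same holds for $k=1$, since $\mathbb E_1Y\le\mathbb E_2Y$.

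Conditioning on the first jump, and using $\int_0^x\psi\le\psi(x)/a$, gives
$$
m'(x)=\mathbb E_1w(Y(x))\le\varepsilon+b\varepsilon\int_0^x\mathbb E_2Y(y)\,dy\le C_0\,\varepsilon\,\psi(x), \tag{24}
$$
with $C_0$ independent of $\varepsilon$. Put $\bar\rho=\max(1,\rho)$, and choose $\varepsilon$ so that $\bar\rho C_0\varepsilon\le\delta$.

Let $Q(x)$ and $V(x)$ be the numbers of selections and of new vertices up to time $x$. Put $z(x)=1+\mathbb EQ(x)$.

In the graph model, $V\le Q$. In the urn model, a possibly empty run of new urns occurs instantaneously at time $0$ and after each selection. Its length has mean $\rho$ and is independent of the past. So in both models,
$$\mathbb EV\le\bar\rho z,\qquad \mathbb EN\le\mathbb EV+\mathbb EQ\le(1+\bar\rho)z .$$
By (13) and the independence of $Y_v$ from $\sigma_v$,
$$
z(x)\le\sum_{v\text{ initial}}\mathbb EY_v(x)+\int_0^xm'(y)\,\mathbb EV(x-y)\,dy .
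$$
By (24), the function $\tilde z(x)=e^{-sx}z(x)$ therefore satisfies
$$\tilde z\le Ch+\delta\,h*\tilde z.$$
The same inequality holds for the process stopped after $K$ selections, for which $\tilde z$ is bounded. Iterating it and then letting $K\to\infty$ gives $\tilde z\le(C/\delta)H$. By (21),
$$
\mathbb EN(x_j-j)=O\big(\psi(x_j-j)\big). \tag{25}
$$

### 7.4. Non-convergence

Put $n_j=N(x_j-j)$ and $n_j'=N(x_j)$. By (23), $n_j\to\infty$. By (25) and Fatou's lemma, almost surely $n_j=O(\psi(x_j-j))$ along an infinite set of indices $j$.

We have $\psi(x_j-j)\le e^{s(x_j-j)}$ and $\psi(x_j)=e^{bj}\psi(x_j-j)$. Together with (23), this gives, along that set,
$$
\log n_j\le s(x_j-j)+O(1),\qquad \log(n_j'/n_j)\ge bj-O(1). \tag{26}
$$

Fix a typical outcome for which (11) and (26) hold. Suppose that $Z_1(n)/n$ or $S(n)/n$ converges. We claim that there is a constant $\zeta\ge0$ such that every fluid limit has $\theta(t)=\zeta/t$.

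* If $Z_1(n)/n\to\ell$, then $\varphi_1(t)=\ell t$. Equation (3) forces $\ell>0$ and gives the claim with $\zeta=(p-\ell)/(\varepsilon\ell)$.
* If $S(n)/n$ converges, its limit is positive by (5) and finite because $w(k)=O(k)$. The claim follows from the definition of $\theta^n$.

By (11), $T(\lfloor nt\rfloor)-T(n)\to\zeta\log t$ uniformly on $[1,2]$. Summing over dyadic intervals gives
$$
T(n')-T(n)=(\zeta+o(1))\log(n'/n)+o(1)
$$
as $n\to\infty$, uniformly in $n'\ge n$. In particular, $T(n)=(\zeta+o(1))\log n$ and $T(N(x))=x+o(1)$. Consequently
$$
x_j-j=(\zeta+o(1))\log n_j,\qquad j=(\zeta+o(1))\log(n_j'/n_j)+o(1).
$$
The first inequality in (26) now gives $\zeta\ge1/s$, and the second gives $\zeta\le1/b$. This contradicts $s<b$. ∎
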